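\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\ep{\epsilon}
\def\dO{\mathrm{d}_\Omega}
\def\VV{\mathbb{V}}
\def\UU{\mathbb{U}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cB{\mathcal{B}}
\def\dom{\operatorname{dom}}
\def\Ker{\operatorname{Ker}}

\begin{document}

\title[Electrostatic confinement of Dirac particles]{Confinement of Dirac Particles by Purely Electrostatic Interactions}
\author{Claude}
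\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subsetneq\rr^n$, $n\geq2$, be any open set. We construct a smooth electrostatic potential $V\geq0$ on $\Omega$ such that the Dirac operator $-i\alpha\cdot\nabla+m\beta+V$ is essentially self-adjoint on $C_c^\infty(\Omega)$. Hence, despite the Klein paradox, an electric field alone can make $\partial\Omega$ impenetrable. The potential can be chosen to be $O(\operatorname{dist}(x,\partial\Omega)^{-\gamma})$ for every $\gamma>1$. On bounded Lipschitz domains with $n\geq3$, it can instead be chosen in $L^p$ for every $p<2$. Both exponents are optimal. In $\rr^3$ we obtain confinement also by electrostatic $\delta$-shell interactions of any prescribed strength $\ep\neq0$, supported on a locally finite family of disjoint spheres. Finally, we show that in $\rr^3$ a confining electrostatic potential never produces a purely discrete spectrum.
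\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the free Dirac operator $\cH=-i\alpha\cdot\nabla+m\beta$ coupled with purely electrostatic interactions, that is, with
\[
V(x)I\qquad\text{or}\qquad \ep I\,\delta_\Sigma ,
\]
where $V$ is a real function, $\ep\in\rr$ and $\Sigma$ is a surface. An interaction inside an open set $\Omega$ is called confining if the coupled operator is essentially self-adjoint on functions with compact support in $\Omega$. In that case there is exactly one unitary dynamics in $L^2(\Omega)$, no boundary condition is needed, and a particle starting in $\Omega$ stays there forever.

Confinement has been a central theme in the study of shell interactions. Dittrich, Exner and \v{S}eba \cite{DES} found that a sphere carrying $(\ep I+\mu\beta)\delta_\Sigma$ decouples its interior from its exterior when $\ep^2-\mu^2=-4$. Arrizabalaga, Mas and Vega \cite{AMV} extended this to general surfaces. Benhellal \cite{Be} and, in the plane, Cassano, Lotoreichik, Mas and Tu\v{s}ek \cite{CLMT} discovered a second mechanism, based on the anomalous magnetic interaction. Nenciu, Nenciu and Obermeyer \cite{NNO} proved confinement by Lorentz scalar potentials that blow up at $\partial\Omega$, and by magnetic fields in dimension two. For confinement by a large mass on non-smooth domains, see \cite{BKMP}.

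None of these mechanisms is electrostatic, and there is a well-known reason. In one dimension the unitary transformation $\exp(-i\alpha\int V)$ removes $V$ from the massless operator, and the mass is a bounded perturbation. Thus no electrostatic barrier confines, however high it is. This is a form of the Klein paradox \cite{Kl}, familiar also from graphene \cite{KNG}. The same obstruction applies to each partial wave of a radial potential in a ball. Likewise, a single electrostatic shell only rotates the spinor by the angle $2\arctan(\ep/2)$, and it never decouples its two sides. Electrostatic potentials can create individual bound states at zero energy \cite{BTB,Sch}, but to our knowledge no confining electrostatic potential was known on any bounded domain. This leaves two questions:
\begin{itemize}
\item[(Q1)] In dimension $n\geq2$, can a purely electrostatic interaction confine a Dirac particle?
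\item[(Q2)] If so, how singular must it be at the boundary?
\end{itemize}

We answer (Q1) affirmatively for every open set, and we find the critical exponents in (Q2). Write $\dO(x)=\operatorname{dist}(x,\rr^n\setminus\Omega)$. Our results are the following.
\begin{itemize}
\item[(1)] Every open set $\Omega\subsetneq\rr^n$, $n\geq2$, carries a confining potential $0\leq V\in C^\infty(\Omega)$ such that $V\leq C_\gamma\dO^{-\gamma}$ for all $\gamma>1$ (Theorem \ref{main1}). On a bounded Lipschitz domain, no potential with $|V|\leq C\dO^{-\gamma}$ and $\gamma<1$ confines (Theorem \ref{main4}).
\item[(2)] Every bounded Lipschitz domain in $\rr^n$, $n\geq3$, carries a smooth confining potential that lies in $L^p$ for all $p<2$ (Theorem \ref{main2}). No potential in $L^2$ confines (Theorem \ref{main4}).
\item[(3)] For every $\ep\neq0$, every open set $\Omega\subsetneq\rr^3$ contains a locally finite union $\Sigma$ of disjoint spheres such that $\ep\delta_\Sigma$ confines. If $\partial\Omega$ is compact, the total area of $\Sigma$ can be arbitrarily small (Theorem \ref{main3}).
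\item[(4)] In $\rr^3$, a confining electrostatic potential always leaves some essential spectrum (Theorem \ref{main5}).
\end{itemize}
Statement (4) distinguishes an electrostatic bag from the MIT bag, whose spectrum on a smooth bounded domain is discrete. We do not decide the borderline case $|V|\leq C/\dO$ with a large constant $C$.

The construction comes from the critical strength $\ep=\pm2$. Critical shells are known to create essential spectrum in the gap \cite{BH,Be,BP,BBHP}, and a critical sphere carries zero modes of the massless operator in every partial wave. We regularize such a sphere so that it keeps the zero modes of a chosen degree $\ell$ and has none of lower degree. We then shrink it, and repeat it periodically with period $L$ in a thin layer near $\partial\Omega$. The main estimate (Proposition \ref{cell}) implies that every solution of the deficiency equation concentrates on these small resonators: in the middle of the layer, the mass between them is at most $CL$ times the mass in the whole layer. A cutoff function can be made to vary only between the resonators, with gradient $O(1/L)$. The probability current across the layer is then bounded by the mass in the layer, with a constant independent of $L$. A sequence of such layers forces the solution to vanish.

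Several ingredients have precedents. Sparse barriers give essential self-adjointness for Schr\"odinger operators \cite{RR}, and many small scatterers can have a macroscopic effect \cite{RT}. Concentration of a field on resonant inclusions is the mechanism of anomalous localized resonance \cite{MN}, whose analogy with critical shells is noted in \cite{BCF}. The relation between the phase $\int V$ of a thin barrier and the strength of the limiting shell is studied in \cite{MP}. The proof of (4) adapts the $K$-homological obstruction to boundary conditions of Baum, Douglas and Taylor \cite{BDT}.

\medskip
\textbf{Organisation of the paper.} Section \ref{sec2} fixes the notation and gives two elementary lemmas. The resonators are built in Section \ref{sec3}, and Section \ref{sec4} contains the concentration estimate. The confinement theorems are proved in Section \ref{sec5}. Section \ref{sec6} treats the optimality of the exponents and the spectrum.

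\section{Notations and Preliminaries}\label{sec2}

Let $n\geq2$, and let $\alpha_1,\dots,\alpha_n$ be Hermitian $N\times N$ matrices with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}I$. We put $D=-i\alpha\cdot\nabla$. The standard three-dimensional case means $n=3$, $N=4$ and the usual Dirac matrices. Adding a bounded Hermitian matrix function, such as $m\beta$, does not affect essential self-adjointness. \emph{We therefore work with $D$; all confinement statements hold for $\cH=D+m\beta$ with any mass.}

\subsection{Electrostatic interactions}
By an \emph{interaction} $\VV$ on an open set $\Omega$ we mean an object of one of the following two types.
\begin{itemize}
\item[(P)] $\VV=V\in C^\infty(\Omega;\rr)$. Its test functions are the elements of $C_c^\infty(\Omega)^N$.
\item[(S)] $\VV=\ep\delta_\Sigma$ in the standard three-dimensional case. Here $\ep\neq0$, and $\Sigma\subset\Omega$ is a union of disjoint spheres, only finitely many of which meet any compact subset of $\Omega$. Its test functions are the $\varphi\in H^1(\Omega\setminus\Sigma)^4$ with compact support in $\Omega$ such that, on each sphere,
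\begin{equation}\label{trans}
i(\alpha\cdot\nu)(\varphi_+-\varphi_-)+\frac\ep2(\varphi_++\varphi_-)=0.
\end{equation}
Here $\nu$ is the outer normal and $\varphi_+$, $\varphi_-$ are the inner and outer traces. The expression $(D+\VV)\varphi$ stands for $D\varphi$ computed off $\Sigma$.
\end{itemize}

\begin{definition}
We denote by $H_\VV$ the symmetric operator $D+\VV$ in $L^2(\Omega)^N$, defined on test functions. We say that $\VV$ is \emph{confining} if $H_\VV$ is essentially self-adjoint.
\end{definition}

In case (S) we use one known result. If $\Omega=\rr^3$ and $\Sigma$ is a single sphere, then $H_\VV$ is essentially self-adjoint for every $\ep$, including $\ep=\pm2$; see \cite[Section 4]{OBV}, \cite{BH}, or \cite[Theorem 3.1]{Be}.

\begin{lemma}\label{flux}
Let $\psi\in\Ker(H_\VV^*\mp i)$. Let $\chi\in C^\infty(\rr^n;[0,1])$ have bounded gradient and support contained in $\Omega$. Then
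\[
2\int_\Omega\chi|\psi|^2\leq\int_\Omega|\nabla\chi|\,|\psi|^2 .
\]
\end{lemma}

\textbf{Proof.} Multiply $\chi$ by $\chi_0(x/R)$, where $\chi_0$ is a cutoff equal to $1$ near the origin, and let $R\to\infty$. This reduces the proof to the case where $\chi$ has compact support.

We claim that $\chi\psi\in\dom\overline{H_\VV}$. In case (P) this follows from elliptic regularity. In case (S), a partition of unity lets us assume that $\operatorname{supp}\chi$ lies in an open set $O\Subset\Omega$ that meets at most one sphere. Then $\chi\psi$ is in the domain of the adjoint of the corresponding one-sphere (or free) operator in $\rr^3$. So it is a graph-norm limit of test functions of that operator. Multiplying these by a cutoff supported in $O$ and equal to $1$ on $\operatorname{supp}\chi$ proves the claim.

Consequently,
\[
\langle H_\VV^*\psi,\chi\psi\rangle=\langle\psi,\chi H_\VV^*\psi\rangle+\langle\psi,-i(\alpha\cdot\nabla\chi)\psi\rangle .
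\]
It remains to insert $H_\VV^*\psi=\pm i\psi$. \qed

\subsection{Monogenic functions and the Kelvin transform}
A function $h$ is \emph{monogenic} if $Dh=0$. Its components are then harmonic. Let $\cM_k$ be the space of monogenic polynomials that are homogeneous of degree $k$, with the norm of $L^2(\mathbb S^{n-1})^N$. These spaces are mutually orthogonal, and the $k$-th Taylor term of a monogenic function belongs to $\cM_k$. A fundamental solution of $D$ is
\[
G(x)=\frac{i\,\alpha\cdot x}{|\mathbb S^{n-1}|\,|x|^n},\qquad G(x)^*=G(-x).
\]
We shall use the inversion and the Kelvin transform,
\[
\iota(x)=\frac{x}{|x|^2},\qquad (Kf)(x)=\frac{\alpha\cdot x}{|x|^n}f(\iota(x)).
\]
Let $\UU$ be an interaction with compact support in $\rr^n\setminus\{0\}$. If $\UU=U$ is a function, set $\UU^\iota(x)=-|x|^{-2}U(\iota(x))$. If $\UU=-\ep\delta_\Sigma$ and no sphere of $\Sigma$ surrounds the origin, set $\UU^\iota=\ep\delta_{\iota(\Sigma)}$. The next lemma is the classical conformal covariance of $D$.

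\begin{lemma}\label{kelvin}
We have $K^2=I$ and
\begin{equation}\label{pairing}
\int\langle Kf,Kg\rangle\,|x|^{-2}\,dx=\int\langle f,g\rangle\,dy .
\end{equation}
If $f$ is a test function for $\UU$ supported away from the origin, then $Kf$ is a test function for $\UU^\iota$, and
\begin{equation}\label{cov}
(D+\UU^\iota)Kf=-|x|^{-2}K(D+\UU)f .
\end{equation}
Moreover, $K$ preserves monogenic functions.
\end{lemma}

\textbf{Proof.} The first two identities follow from $(\alpha\cdot x)^2=|x|^2$ and $dy=|x|^{-2n}dx$. The differential of $\iota$ at $x$ is $|x|^{-2}R_x$, where $R_x$ is the reflection in $x^\perp$. For $v\in\rr^n$,
\begin{equation}\label{reflect}
(\alpha\cdot R_xv)(\alpha\cdot x)=-(\alpha\cdot x)(\alpha\cdot v).
\end{equation}
Since $|x|^{-n}\alpha\cdot x$ is monogenic, the chain rule gives $DKf=-|x|^{-2}KDf$. This proves \eqref{cov} and the last assertion. In case (S), the outer normals at corresponding points of $\Sigma$ and $\iota(\Sigma)$ are related by $R_x$. Hence \eqref{reflect} turns condition \eqref{trans} with strength $-\ep$ into condition \eqref{trans} with strength $\ep$. \qed

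\section{Resonant shells}\label{sec3}

Put $r=|y|$, $J=i\alpha\cdot y/r$ and $\kappa_k=k+\frac{n-1}2$. Note that $J^2=-I$. For $P\in\cM_k$ one has $\alpha\cdot\nabla\big((\alpha\cdot y)P\big)=(n+2k)P$. It follows that
\[
u=r^{-\kappa_k}\big(a(r)+b(r)J\big)P
\]
satisfies
\[
Du=r^{-\kappa_k}\Big[\Big(b'+\frac{\kappa_k}rb\Big)-\Big(a'-\frac{\kappa_k}ra\Big)J\Big]P .
\]
In particular, $P^\dagger:=r^{-2\kappa_k}JP$ is monogenic away from the origin.

We consider two kinds of radial interactions $\UU$.
\begin{itemize}
\item[(P)] $\UU=-W(r)$ with $0\leq W\in C_c^\infty((0,1))$. Then $(D+\UU)u=0$ holds if
\begin{equation}\label{ode}
a'=\frac{\kappa_k}ra-Wb,\qquad b'=-\frac{\kappa_k}rb+Wa .
\end{equation}
\item[(S)] $\UU=-\ep\delta_\Sigma$, where $\Sigma$ is a finite union of spheres centered at $0$ with radii at most $1$. Between the spheres we impose \eqref{ode} with $W=0$. Condition \eqref{trans}, with strength $-\ep$, says that $a+ib$ is multiplied by $e^{iw}$, $w=2\arctan(\ep/2)$, each time $r$ increases across a sphere.
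\end{itemize}
Let $(a_k,b_k)$ be the solution that equals $(r^{\kappa_k},0)$ near $r=0$. The argument $\theta_k$ of $a_k+ib_k$ vanishes near $r=0$ and satisfies
\begin{equation}\label{prufer}
\theta_k'=W-\frac{\kappa_k}r\sin2\theta_k .
\end{equation}
In case (S) it also jumps by $w$ at each sphere. For $r>1$, the functions $a_k$ and $b_k$ are multiples of $r^{\kappa_k}$ and $r^{-\kappa_k}$, respectively.

\begin{definition}
Let $\ell\geq0$ be an integer such that
\begin{equation}\label{s}
s:=\ell+\frac n2-1>0 .
\end{equation}
We call $\UU$ a \emph{resonator of order $\ell$} if, for $r>1$, we have $a_\ell=0$ and $a_k\neq0$ for all $k<\ell$.
\end{definition}

\begin{proposition}\label{exist}
Resonators of type {\rm(P)} exist for every $\ell$ satisfying \eqref{s}. Resonators of type {\rm(S)} and order $0$ exist for every $\ep\neq0$.
\end{proposition}

\textbf{Proof.} \emph{Type} (P). Choose $r_0\in(0,1)$ with $\kappa_\ell\log(1/r_0)<\pi/4$, and choose $0\leq W_0\in C_c^\infty((r_0,1))$ with integral $1$. For $W=tW_0$, equation \eqref{prufer} gives
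\[
|\theta_k(1)-t|<\pi/4\qquad\text{for }k\leq\ell .
\]
By continuity, there is $t\in(0,3\pi/4)$ such that $\theta_\ell(1)=\pi/2$. For this $t$ we have $a_\ell=0$ on $r>1$, and $\theta_k(1)<\pi$ for $k<\ell$.

The constants $0$ and $\pi/2$ are subsolutions of \eqref{prufer}. Hence $\theta_\ell\geq0$, and $\theta_\ell$ cannot return to $\pi/2$ after exceeding it. So $0\leq\theta_\ell\leq\pi/2$ on $[r_0,1]$. For $k<\ell$, the difference $f=\theta_k-\theta_\ell$ vanishes at $r_0$ and solves
\[
f'=gf+\frac{\kappa_\ell-\kappa_k}r\sin2\theta_\ell
\]
with a bounded function $g$. The last term is nonnegative and not identically zero, so $f(1)>0$. Thus $\pi/2<\theta_k(1)<\pi$, and $a_k\neq0$ on $r>1$.

\emph{Type} (S). We need $\theta_0(1+)\in\pi/2+\pi\zz$. With $W=0$, the right-hand side of \eqref{prufer} is odd and $\pi$-periodic in the angle. We may therefore replace $w$ by $w_0=\operatorname{dist}(w,\pi\zz)\in(0,\pi/2]$. If $w_0=\pi/2$, that is, if $\ep=\pm2$, a single sphere suffices.

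Otherwise, choose an integer $q$ with $qw_0>\pi/2$, and take the radii $\lambda^{q-1},\dots,\lambda,1$ with $0<\lambda<1$. Between consecutive spheres, $\tan\theta_0$ is multiplied by $\lambda^{2\kappa_0}$. The angle $\theta_0(1+)$ is continuous in $\lambda$. It tends to $w_0<\pi/2$ as $\lambda\to0$, and to $qw_0>\pi/2$ as $\lambda\to1$. So it equals $\pi/2$ for some $\lambda$. \qed

\medskip
For $0<\rho\leq1$ we put $\UU_\rho=\rho^{-1}\UU(\cdot/\rho)$. In case (S) this means that the spheres are dilated and their strength is unchanged.

\begin{lemma}\label{modes}
Let $\UU$ be a resonator of order $\ell$. There are constants $C$ and $c_k$, independent of $\rho$, with the following properties.
\begin{itemize}
\item[(i)] For $P\in\cM_\ell$, there is a solution $u$ of $(D+\UU_\rho)u=0$ with $u=P^\dagger$ for $r>\rho$ and $\|u\|_{L^2(\rr^n)}\leq C\rho^{-s}\|P\|$.
\item[(ii)] For $k<\ell$ and $P\in\cM_k$, there is a solution $u$ of $(D+\UU_\rho)u=0$ with $u=P+c_k\rho^{2\kappa_k}P^\dagger$ for $r>\rho$ and $|u|\leq Cr^k\|P\|$ everywhere.
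\end{itemize}
These solutions are smooth in case {\rm(P)}. In case {\rm(S)} they are piecewise smooth and satisfy the transmission conditions.
\end{lemma}

\textbf{Proof.} For $\rho=1$, take suitable multiples of $r^{-\kappa_k}(a_k+b_kJ)P$. The solution in (i) is square integrable because $2\kappa_\ell=2s+1>1$. For general $\rho$, take $\rho^{\ell-2\kappa_\ell}u(y/\rho)$ in (i) and $\rho^ku(y/\rho)$ in (ii). The bound in (i) follows from $\ell-2\kappa_\ell+n/2=-s$. \qed

\section{Periodic arrays of resonators}\label{sec4}

In this section we fix a resonator $\UU$ of order $\ell$. Constants may depend on $n$, on the matrices $\alpha_j$ and on $\UU$, but not on $\rho$ or on the functions being estimated. We set
\[
Q=\left(-\tfrac12,\tfrac12\right)^n,\qquad Q^*=3Q,\qquad Z=Q^*\setminus\bigcup_{z\in\zz^n}\overline{B(z,\tfrac14)},\qquad A=\{4<|y|<8\}.
\]

\subsection{Choice of the centers}
A resonator of order $\ell$ forces the $\ell$-th Taylor term of the surrounding field to be small. By itself this would not exclude polynomial fields of lower degree. We exclude them by placing the resonators in the inverted variable.

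For $h$ monogenic in $Q^*$ and $y\in A$, let $\Lambda_yh\in\cM_\ell$ be the $\ell$-th Taylor term of $Kh$ at $y$.

\begin{lemma}\label{centers}
For every $\eta>0$ there are distinct points $y_1,\dots,y_{j_0}\in A$ and a constant $C$ such that every monogenic function $h$ in $Q^*$ satisfies
\[
\|h\|_{L^2(Q)}\leq\eta\|h\|_{L^2(Z)}+C\sum_{j=1}^{j_0}\|\Lambda_{y_j}h\| .
\]
\end{lemma}

\textbf{Proof.} Let $(y_j)$ be a dense sequence of distinct points of $A$. If the lemma fails, there are monogenic functions $h_q$, $q\geq1$, such that
\[
\|h_q\|_{L^2(Q)}=1,\qquad\|h_q\|_{L^2(Z)}\leq1/\eta,\qquad\sum_{j\leq q}\|\Lambda_{y_j}h_q\|\leq1/q .
\]
By the mean value property, $(h_q)$ is locally bounded in $Z$. The maximum principle on the balls $B(z,3/8)$ shows that it is locally bounded in $Q^*$. A subsequence converges locally uniformly, with all derivatives, to a monogenic function $h$. This limit satisfies $\|h\|_{L^2(Q)}=1$ and $\Lambda_yh=0$ for all $y\in A$.

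Thus all derivatives of $Kh$ of order $\ell$ vanish on $A$. By analyticity, $Kh$ is a polynomial on the connected set $\{|y|>2\}$. But $|Kh(y)|=|y|^{1-n}|h(\iota(y))|$ tends to $0$ at infinity, so this polynomial is zero. Hence $h=0$, a contradiction. \qed

\medskip
We fix these points for $\eta=3^{-n/2}/4$. We then fix $R\in(0,1)$ such that the closed balls $\overline{B(y_j,4R)}$ are disjoint and contained in $A$. Put
\[
B_j(t)=\iota\big(B(y_j,tR)\big),\qquad\cB=\bigcup_{z\in\zz^n}\bigcup_j\big(z+B_j(2)\big).
\]
All the balls $B_j(4)$ lie in $B(0,1/4)$, so $Z\subset Q^*\setminus\cB$. For $0<\rho<R/6$ we define
\begin{equation}\label{Vrho}
\VV_\rho=\sum_j\big(\UU_\rho(\cdot-y_j)\big)^\iota,\qquad\VV_\rho^{\rm per}=\sum_{z\in\zz^n}\VV_\rho(\cdot-z).
\end{equation}
In case (P), $\VV_\rho$ is a smooth function with
\begin{equation}\label{size}
0\leq\VV_\rho\leq C\rho^{-1},\qquad|\operatorname{supp}\VV_\rho|\leq C\rho^n .
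\end{equation}
In case (S), it is an interaction of strength $\ep$ on disjoint spheres of total area at most $C\rho^2$.

\subsection{The concentration estimate}
For $\psi,F\in L^2(Q^*)^N$, the equation $(D+\VV_\rho^{\rm per})\psi=F$ will mean that
\[
\langle\psi,(D+\VV_\rho^{\rm per})\varphi\rangle=\langle F,\varphi\rangle
\]
for all test functions $\varphi$ supported in $Q^*$.

\begin{proposition}\label{cell}
There are $\rho_0,C>0$ such that, if $0<\rho<\rho_0$ and $(D+\VV_\rho^{\rm per})\psi=F$ in $Q^*$, then
\begin{equation}\label{cellest}
\int_{Q\setminus\cB}|\psi|^2\leq\frac1{2\cdot3^n}\int_{Q^*\setminus\cB}|\psi|^2+C\int_{Q^*}\big(\rho^{2s}|\psi|^2+\rho^{-2s}|F|^2\big).
\end{equation}
\end{proposition}

\textbf{Proof.} Let $\|\cdot\|$ denote the norm of $L^2(Q^*)^N$ when applied to $\psi$ or $F$, and put
\[
X=\|\psi\|_{L^2(Q^*\setminus\cB)},\qquad\mathcal E=\rho^{n-1}X+\rho^s\|\psi\|+\rho^{-s}\|F\| .
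\]
We shall approximate $\psi$ outside $\cB$, up to an error $C\mathcal E$, by a monogenic function to which Lemma \ref{centers} applies. Steps 1 and 2 are written for the resonators in $Q$. They apply by translation to all the resonators in $Q^*$.

\smallskip
\emph{Step 1: testing against the radial solutions.} For a function $g$ on $B(0,4R)$, write $\cK_jg=K[g(\cdot-y_j)]$. This is a function on $B_j(4)$, and $|\cK_jg(x)|$ is comparable to $|g(\iota(x)-y_j)|$. Let $\chi\in C_c^\infty(B(0,4R))$ be radial and equal to $1$ on $B(0,3R)$. Set $\chi_j(x)=\chi(\iota(x)-y_j)$ and
\[
[f,g]_j=\int\big\langle f,-i(\alpha\cdot\nabla\chi_j)\cK_jg\big\rangle\,dx .
\]
This integral involves only the values of $f$ in $B_j(4)\setminus B_j(3)\subset Q\setminus\cB$.

Let $u$ be one of the solutions of Lemma \ref{modes}. By Lemma \ref{kelvin}, $\chi_j\cK_ju$ is a test function, and
\[
(D+\VV_\rho^{\rm per})(\chi_j\cK_ju)=-i(\alpha\cdot\nabla\chi_j)\cK_ju .
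\]
Therefore $[\psi,u]_j=\langle F,\chi_j\cK_ju\rangle$. Parts (i) and (ii) of Lemma \ref{modes}, together with $2\kappa_k\geq n-1$, give
\begin{align}
|[\psi,P^\dagger]_j|&\leq C\rho^{-s}\|F\|\,\|P\|,&&P\in\cM_\ell,\label{res}\\
|[\psi,P]_j|&\leq C\big(\rho^{n-1}X+\|F\|\big)\|P\|,&&P\in\cM_k,\ k<\ell.\label{nonres}
\end{align}

\smallskip
\emph{Step 2: the field emitted by a resonator.} Choose a smooth function $\zeta_j$ with values in $[0,1]$ such that $|\nabla\zeta_j|\leq C/\rho$, $\zeta_j=0$ on $\iota(B(y_j,2\rho))$, and $\zeta_j=1$ outside $\iota(B(y_j,3\rho))$. Put $\mu_j=-i(\alpha\cdot\nabla\zeta_j)\psi$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mass}
\|\mu_j\|_{L^1}\leq C\rho^{n/2-1}\|\psi\| .
\end{equation}
Let $\zeta$ be the product of these cutoffs over all the resonators in $Q^*$, and let $\mu$ be the sum of the corresponding terms $\mu_j$. Since $\zeta$ vanishes near the support of the interaction,
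\begin{equation}\label{cut}
D(\zeta\psi)=\zeta F+\mu\qquad\text{in }\mathcal D'(Q^*).
\end{equation}
Testing \eqref{cut} with $\chi_j\cK_jP$, where $P\in\cM_k$ and $k<\ell$, we get
\[
\langle\mu_j,\cK_jP\rangle=[\psi,P]_j-\langle\zeta F,\chi_j\cK_jP\rangle .
\]
By \eqref{nonres}, this is at most $C\mathcal E\|P\|$ in modulus.

Now let $g$ be bounded and monogenic in $B_j(1)$. Then $g=\cK_j\tilde g$ with $\tilde g$ monogenic in $B(0,R)$. Taylor's formula and interior estimates give
\[
\tilde g=\sum_{k<\ell}P_k+g_1,\qquad P_k\in\cM_k,\quad\|P_k\|\leq C\|g\|_\infty,\quad\sup_{B(0,3\rho)}|g_1|\leq C\rho^\ell\|g\|_\infty .
\]
By \eqref{mass} and \eqref{s}, the remainder $g_1$ contributes at most $C\rho^s\|\psi\|\,\|g\|_\infty$ to $\langle\mu_j,g\rangle$. Hence $|\langle\mu_j,g\rangle|\leq C\mathcal E\|g\|_\infty$. We apply this to $g=G(\cdot-x)e$, with $x\notin B_j(2)$ and $e\in\cc^N$ a unit vector, and obtain
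\begin{equation}\label{emit}
\sup_{x\notin B_j(2)}|G*\mu_j(x)|\leq C\mathcal E .
\end{equation}

\smallskip
\emph{Step 3: the monogenic approximation.} Set
\[
h=\zeta\psi-G*\mu-G*(\mathbf 1_{Q^*}\zeta F).
\]
By \eqref{cut}, $h$ is monogenic in the whole of $Q^*$. Convolution with $G$ is bounded on $L^2(Q^*)^N$, and $\zeta=1$ outside $\cB$. So \eqref{emit} yields
\begin{equation}\label{approx}
\|\psi-h\|_{L^2(Q^*\setminus\cB)}\leq C\mathcal E .
\end{equation}
For $P\in\cM_\ell$ we have $D(\chi P^\dagger)=\chi'(r)r^{-2\kappa_\ell}P$. Using \eqref{pairing}, \eqref{cov}, the orthogonality of the spaces $\cM_k$, and $2\kappa_\ell=2\ell+n-1$, we find
\[
[h,P^\dagger]_j=-\int\chi'(|y|)\,|y|^{-2\kappa_\ell}\big\langle(Kh)(y_j+y),P(y)\big\rangle\,dy=\langle\Lambda_{y_j}h,P\rangle_{L^2(\mathbb S^{n-1})}.
\]
Together with \eqref{res} and \eqref{approx}, this shows that $\|\Lambda_{y_j}h\|\leq C\mathcal E$. Lemma \ref{centers} and \eqref{approx} now give
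\[
\|\psi\|_{L^2(Q\setminus\cB)}\leq\|h\|_{L^2(Q)}+C\mathcal E\leq\eta\|h\|_{L^2(Z)}+C\mathcal E\leq\eta X+C\mathcal E .
\]
For small $\rho$, the term $C\rho^{n-1}X$ contained in $C\mathcal E$ is at most $\eta X$. Squaring and using $8\eta^2=1/(2\cdot3^n)$ gives \eqref{cellest}. \qed

\section{Confinement by electrostatic interactions}\label{sec5}

Let $\Omega\subsetneq\rr^n$ be a nonempty open set. We can now state the main results.

\begin{theorem}\label{main1}
Let $n\geq2$. There is a confining potential $0\leq V\in C^\infty(\Omega)$ such that, for every $\gamma>1$,
\[
V(x)\leq C_\gamma\,\dO(x)^{-\gamma},\qquad x\in\Omega .
\]
\end{theorem}

\begin{theorem}\label{main2}
Let $n\geq3$, and assume that $|\{x\in\Omega:\dO(x)\leq t\}|\leq C_\Omega t$ for $0<t\leq1$. Then there is a confining potential $0\leq V\in C^\infty(\Omega)$ that belongs to $L^p(\Omega)$ for all $1\leq p<2$. For any one such $p$, the norm $\|V\|_{L^p}$ can be made arbitrarily small.
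\end{theorem}

The assumption of Theorem \ref{main2} holds for a bounded Lipschitz domain, and also for the complement of its boundary.

\begin{theorem}\label{main3}
In the standard three-dimensional case, let $\ep\in\rr\setminus\{0\}$. There is a locally finite union $\Sigma\subset\Omega$ of disjoint spheres such that $\ep\delta_\Sigma$ is confining. If $\partial\Omega$ is compact, the total area of $\Sigma$ can be made arbitrarily small.
\end{theorem}

\subsection{A single barrier}
Fix a resonator of order $\ell$. For small $L>0$, define
\[
\rho=L^{1/(2s)},\qquad M=\lceil\log_2(1/L)\rceil,\qquad t_L=(M+2)\sqrt n\,L,
\]
and
\[
S_L=\{x:t_L\leq\dO(x)\leq3t_L\}.
\]
For $z\in\zz^n$, put $Q_z=L(z+Q)$ and $Q_z^*=L(z+Q^*)$. For $0\leq k\leq M$, put
\[
\mathcal Z_k=\big\{z\in\zz^n:|\dO(Lz)-2t_L|\leq(k+1)\sqrt n\,L\big\}.
\]
Recall that $\dO$ is $1$-Lipschitz on $\rr^n$. Hence $\overline{Q_z}\subset S_L$ for $z\in\mathcal Z_M$. Also, if $z\in\mathcal Z_k$ with $k<M$ and $|z'-z|_\infty\leq1$, then $z'\in\mathcal Z_{k+1}$. The \emph{barrier of period $L$} is the interaction
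\[
\VV^L=\sum_{z\in\mathcal Z_M}L^{-1}\VV_\rho(\cdot/L-z),
\]
with $\VV_\rho$ given by \eqref{Vrho}. It is supported in $S_L$.

\begin{proposition}\label{barrier}
There are $C_*\geq1$ and $L_*>0$, depending on the resonator but not on $\Omega$, with the following property. If $L<L_*$ and $\VV$ is an interaction on $\Omega$ that coincides with $\VV^L$ on $S_L$, then
\begin{equation}\label{barest}
\int_{\{\dO\geq3t_L\}}|\psi|^2\leq C_*\int_{S_L}|\psi|^2\qquad\text{for all }\psi\in\Ker(H_\VV^*\mp i).
\end{equation}
\end{proposition}

\textbf{Proof.} Let $z\in\mathcal Z_{M-1}$. The function $\psi_z(x)=\psi(L(z+x))$ solves $(D+\VV_\rho^{\rm per})\psi_z=\pm iL\psi_z$ in $Q^*$. Our choice of $\rho$ gives $\rho^{2s}+\rho^{-2s}L^2=2L$. So, for small $L$, Proposition \ref{cell} implies
\[
\int_{Q_z\setminus L\cB}|\psi|^2\leq\frac1{2\cdot3^n}\int_{Q_z^*\setminus L\cB}|\psi|^2+CL\int_{Q_z^*}|\psi|^2 .
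\]
Set
\[
E_k=\sum_{z\in\mathcal Z_k}\int_{Q_z\setminus L\cB}|\psi|^2,\qquad E=\int_{S_L}|\psi|^2 .
\]
Each lattice cube lies in exactly $3^n$ of the cubes $Q_z^*$. Summing over $z\in\mathcal Z_k$ therefore gives $E_k\leq\frac12E_{k+1}+CLE$ for $k<M$. Since $E_M\leq E$ and $2^{-M}\leq L$, iteration yields
\begin{equation}\label{E0}
E_0\leq CLE .
\end{equation}

We next build a cutoff that is constant near each resonator. Let $\phi$ be the convolution of $\mathbf 1_Q$ with a nonnegative mollifier supported in $B(0,1/8)$. Its integer translates form a partition of unity, and $\phi=1$ on $B(0,3/8)$. Define
\[
\chi(x)=\sum_{z\in\zz^n:\ \dO(Lz)\geq2t_L}\phi(x/L-z).
\]
Then $0\leq\chi\leq1$ and $|\nabla\chi|\leq C/L$. The function $\chi$ is supported in $\{\dO\geq t_L\}$ and equals $1$ on $\{\dO\geq3t_L\}$. Its gradient vanishes on $L\cB$.

If $\nabla\chi$ does not vanish on $\overline{Q_z}$, then among the $z'$ with $|z'-z|_\infty\leq1$ some occur in the sum and some do not. This forces $z\in\mathcal Z_0$. By Lemma \ref{flux} and \eqref{E0},
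\[
2\int_{\{\dO\geq3t_L\}}|\psi|^2\leq\frac CL\,E_0\leq CE .
\]
This proves \eqref{barest}. \qed

\subsection{Proofs of the confinement theorems}
Take a sequence of resonators, all of type (P) or all of type (S) with the same $\ep$. Let $C_{*,i}$ and $L_{*,i}$ be their constants in Proposition \ref{barrier}. Choose periods successively so that
\begin{equation}\label{periods}
L_i<\min(L_{*,i},2^{-i}),\qquad3t_{L_1}<1,\qquad3t_{L_{i+1}}<t_{L_i}.
\end{equation}
At each step $L_i$ may be taken as small as we wish. The layers $S_{L_i}$ are disjoint, and each compact subset of $\Omega$ meets only finitely many of their cubes. So $\VV=\sum_i\VV^{L_i}$ is an interaction on $\Omega$.

\begin{lemma}\label{sum}
If $\sum_i1/C_{*,i}=\infty$, then $\VV$ is confining.
\end{lemma}

\textbf{Proof.} Suppose that $0\neq\psi\in\Ker(H_\VV^*\mp i)$. The sets $\{\dO\geq3t_{L_i}\}$ increase to $\Omega$. By \eqref{barest}, for all large $i$,
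\[
\int_{S_{L_i}}|\psi|^2\geq\frac{\|\psi\|_{L^2(\Omega)}^2}{2C_{*,i}} .
\]
Summing over the disjoint layers contradicts $\psi\in L^2(\Omega)^N$. \qed

\medskip
\textbf{Proof of Theorem \ref{main1}.} For each $\ell\geq1$, take a resonator of type (P) and order $\ell$, and let $C_*(\ell)$ be its constant. List these resonators in increasing order, repeating the $\ell$-th one $\lceil C_*(\ell)\rceil$ times. Then Lemma \ref{sum} applies, and the exponents $s_i$ given by \eqref{s} tend to infinity.

By \eqref{size}, the $i$-th barrier is bounded by $A_iL_i^{-1-1/(2s_i)}$, where $A_i$ does not depend on $L_i$. On its support we have $\dO\leq3t_{L_i}\leq CL_i\log(1/L_i)$. Taking $L_i$ small enough, we get
\[
0\leq V\leq\dO^{-1-1/s_i}\qquad\text{on }S_{L_i}.
\]
Fix $\gamma>1$. Then $V\leq\dO^{-\gamma}$ on all but finitely many layers. On each remaining layer, $V$ is bounded and $\dO<1$. Since $V$ vanishes outside the layers, the theorem follows. \qed

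\medskip
\textbf{Proof of Theorem \ref{main2}.} Use the same resonator, of type (P) and order $0$, in every barrier. Lemma \ref{sum} applies. Here $2s=n-2$, so $\rho L=L^{(n-1)/(n-2)}$. The set $\mathcal Z_M$ has at most $|S_L|L^{-n}\leq CL^{1-n}\log(1/L)$ elements. By \eqref{size},
\[
\int(\VV^L)^p\leq C_p\,L^{1-n}\log(1/L)\,(\rho L)^{n-p}=C_p\log(1/L)\,L^{\frac{(n-1)(2-p)}{n-2}} .
\]
For each $p<2$, these quantities are summable along $(L_i)$, because $L_i<2^{-i}$. For a fixed $p$, the sum is as small as we wish if the periods are small enough. \qed

\medskip
\textbf{Proof of Theorem \ref{main3}.} Use in every barrier the resonator of type (S) and order $0$ from Proposition \ref{exist}. Lemma \ref{sum} applies again. Now $\rho=L$, so the spheres of one barrier have total area at most
\[
C|S_L|L^{-3}(\rho L)^2=CL|S_L| .
\]
If $\partial\Omega$ is compact, then $|S_L|$ is bounded, and the total area is at most $C\sum_iL_i$. \qed

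\medskip
The effect is already visible for bounded smooth potentials on the whole space, where no question of boundary conditions arises.

\begin{corollary}\label{dyn}
In the standard three-dimensional case, let $\Omega_+$ be a bounded Lipschitz domain and let $\Omega_-=\rr^3\setminus\overline{\Omega_+}$. There are potentials $0\leq V_q\in C_c^\infty(\rr^3)$, converging in $L^p(\rr^3)$ for all $1\leq p<2$, such that
\[
\lim_{q\to\infty}\ \sup_{|t|\leq T}\big\|e^{-it(\cH+V_q)}\psi\big\|_{L^2(\Omega_-)}=0
\]
for every mass $m$, every $T>0$ and every $\psi\in L^2(\rr^3)^4$ that vanishes on $\Omega_-$.
\end{corollary}

\textbf{Proof.} Apply Theorem \ref{main2} to $\Omega=\Omega_+\cup\Omega_-$, and let $V_q$ be the sum of the first $q$ barriers. Let $H$ be the closure of $\cH+V$ on $C_c^\infty(\Omega)^4$. It is self-adjoint in $L^2(\rr^3)^4$ and commutes with $\mathbf 1_{\Omega_\pm}$.

For $\varphi\in C_c^\infty(\Omega)^4$ and large $q$, we have $(\cH+V_q\pm i)^{-1}(H\pm i)\varphi=\varphi$. The vectors $(H\pm i)\varphi$ are dense, so $\cH+V_q\to H$ in the strong resolvent sense. By Trotter's theorem \cite[Theorem IX.2.16]{Ka}, the unitary groups converge strongly, uniformly on bounded time intervals. \qed

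\section{Optimality and spectral properties}\label{sec6}

\subsection{Optimality of the exponents}

\begin{theorem}\label{main4}
Let $\Omega\subset\rr^n$ be a nonempty bounded open set, and let $V\in C^\infty(\Omega;\rr)$.
\begin{itemize}
\item[(i)] If $V\in L^2(\Omega)$, then $V$ is not confining.
\item[(ii)] If $\Omega$ is Lipschitz, there is $c_\Omega>0$ such that $V$ is not confining whenever $|V|\leq c_\Omega/\dO+C$ for some $C$. In particular, this is the case if $|V|\leq C\dO^{-\gamma}$ with $\gamma<1$.
\end{itemize}
\end{theorem}

\textbf{Proof.} (i) Choose $e\neq0$ with $\alpha_1e=e$, and put $u=\exp(x_1)e$. Then $Du=-iu$ and $Vu\in L^2(\Omega)^N$, so $u\in\dom H_V^*$. The number $\langle H_V^*u,u\rangle$ is not real. Hence $H_V^*$ is not symmetric.

(ii) Hardy's inequality on Lipschitz domains \cite{Ne} gives
\[
\|\varphi/\dO\|\leq C_\Omega\|\nabla\varphi\|=C_\Omega\|D\varphi\|,\qquad\varphi\in C_c^\infty(\Omega)^N .
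\]
If $c_\Omega<1/C_\Omega$, then $V$ has relative bound less than $1$ with respect to $H_0$, the operator with zero potential. By the symmetric form of the Kato--Rellich theorem \cite[Theorem V.4.5]{Ka}, $H_V$ is essentially self-adjoint if and only if $H_0$ is. By (i), $H_0$ is not. \qed

\subsection{The spectrum is never discrete}

\begin{theorem}\label{main5}
In the standard three-dimensional case, let $\Omega\subset\rr^3$ be a nonempty open set and let $V\in C^\infty(\Omega;\rr)$ be confining. Then, for every $m$, the closure of $\cH+V$ on $C_c^\infty(\Omega)^4$ has nonempty essential spectrum.
\end{theorem}

We use the following case of the index theorem for Toeplitz operators \cite{BD}. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and let $T_0=-i\sigma\cdot\nabla\otimes I_2+c$ on a flat three-dimensional torus, with $c\in\rr$ chosen so that $T_0$ is invertible. Let $\Pi_0$ be its positive spectral projection. If $u$ is a smooth map from the torus to $SU(2)$, acting on the second factor of $\cc^2\otimes\cc^2$, then $\Pi_0u\Pi_0$ has index $\pm\deg u$ on the range of $\Pi_0$.

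\medskip
\textbf{Proof.} We begin with a standard observation. Let $T$ be self-adjoint and invertible with compact resolvent, and let $\Pi=\mathbf 1_{(0,\infty)}(T)$. Let $B$ be a bounded operator that preserves $\dom T$, with $[T,B]$ bounded. Then
\begin{equation}\label{comm}
[\Pi,B]=-\frac1{2\pi}\int_\rr(T+it)^{-1}[T,B](T+it)^{-1}\,dt .
\end{equation}
So $[\Pi,B]$ is compact, and its norm is at most $\frac12\|T^{-1}\|\,\|[T,B]\|$.

Suppose that the essential spectrum is empty, so that the resolvent is compact. This property survives removal of the mass. The massless operator is unitarily equivalent to $(-i\sigma\cdot\nabla+V)\oplus(i\sigma\cdot\nabla+V)$. Hence the closure $T$ of $(-i\sigma\cdot\nabla+V)\otimes I_2$ is self-adjoint with compact resolvent. After adding a constant to $V$, we may assume that $T$ is invertible. Let $\Pi$ be its positive spectral projection.

Translate so that $0\in\Omega$, and choose an open cube $O\Subset\Omega$ centered at $0$. Let $u:\rr^3\to SU(2)$ be smooth, of degree one, with $u-I$ compactly supported in $O$. The maps $u_\lambda=u(\cdot/\lambda)$, $\lambda\geq1$, depend continuously on $\lambda$ in the supremum norm. They preserve the core $C_c^\infty(\Omega)^4$, and $\|[T,u_\lambda]\|\leq C/\lambda$. By \eqref{comm}, the operators $\Pi u_\lambda\Pi$ are Fredholm on the range of $\Pi$, and they are invertible for large $\lambda$. Therefore
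\begin{equation}\label{ind0}
\operatorname{ind}(\Pi u\Pi)=0 .
\end{equation}

Now embed $O$ in a flat torus. Let $f\in C_c^\infty(O)$ be equal to $1$ on the support of $u-I$. Viewed as a map from functions on the torus to functions on $\Omega$, $f$ sends $\dom T_0$ into $\dom T$, and $Tf-fT_0$ is bounded. Applying \eqref{comm} to $T\oplus T_0$ shows that $\Pi f-f\Pi_0$ is compact. Thus, modulo compact operators,
\[
\Pi u\Pi+I-\Pi\equiv I+(u-I)f\Pi f\equiv I+(u-I)f\Pi_0f .
\]
The last operator preserves $L^2(O)^4$ and is the identity on its orthogonal complement. The same operator on $L^2(O)^4$ is obtained from $\Pi_0u\Pi_0+I-\Pi_0$ on the torus. Hence
\[
\operatorname{ind}(\Pi u\Pi)=\operatorname{ind}(\Pi_0u\Pi_0)=\pm1,
\]
which contradicts \eqref{ind0}. \qed

\medskip
We close with two remarks.

\begin{remark}
The matrix $\gamma_5=-i\alpha_1\alpha_2\alpha_3$ defines the shell interaction $\zeta\gamma_5\delta_\Sigma$ introduced in \cite{Be}. On its two eigenspaces, $D+V\gamma_5$ acts as $\pm(-i\sigma\cdot\nabla+V)$. Theorems \ref{main1} and \ref{main2} with $N=2$ therefore show that potentials of the form $V\gamma_5$ also confine, with the same bounds.
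\end{remark}

\begin{remark}
Theorems \ref{main1} and \ref{main2} use different potentials, built from resonators of large order and of order zero, respectively. We leave open whether a confining potential can satisfy $|V|\leq C/\dO$ on a smooth bounded domain, and whether Theorem \ref{main2} holds for $n=2$.
\end{remark}

\end{document}
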